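\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Iter}{\mathrm{Iter}}

\begin{document}

\title{Regular resolution width and the iteration principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{regular resolution, proof width, proof size, iteration principle}

\begin{abstract}
This paper gives a short, self-contained proof of Urquhart's theorem that a set of narrow clauses can have a small regular resolution refutation although all of its regular refutations are wide. The examples are explicit, and their size is polynomial rather than quasi-polynomial. A variant of them requires regular width linear in the number of variables.
\end{abstract}

\maketitle

\section*{Introduction}

Ben-Sasson and Wigderson \cite{BW} showed that a small resolution refutation of a set of narrow clauses can be traded for a narrow refutation. Urquhart \cite{U} proved that no such trade is possible within regular resolution. His examples are pebbling formulas, padded with randomly chosen literals. His argument rests on the pebbling lower bound of Paul, Tarjan and Celoni \cite{PTC}, a martingale estimate for the padding, and a game that describes regular width.

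The proof below needs none of these. Its clauses say that a function on a finite ordered set moves the least element, and that each element it moves is sent to a larger element that is also moved. The small refutation scans the set from the top down. The lower bound comes from inspecting a single inference in a regular refutation.

The first two sections fix the terminology and describe earlier work, and the next two prove the theorem. The last section, which is not needed for that proof, improves the lower bound to a linear one.

\section{Regular refutations and their width}

A \emph{clause} is a set of literals, read as a disjunction, and its \emph{width} is its cardinality. A partial or total assignment \emph{falsifies} a clause if it gives the value $0$ to every literal in it. \emph{Resolving on} $x$ produces $E \vee F$ from the \emph{premises} $E \vee x$ and $F \vee \neg x$. An assignment that falsifies the conclusion and gives a value to $x$ must falsify one of the premises.

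A \emph{refutation} of a set of clauses $\Sigma$ is a sequence of clauses ending in the empty clause $\Lambda$, each of which is either an \emph{initial} clause, taken from $\Sigma$, or is obtained by resolution from two earlier ones. Its \emph{size} is its length, and its \emph{width} is that of its widest clause. It is a \emph{tree refutation} if no entry of the sequence serves twice as a premise. Logarithms are to base two.

A \emph{path} in a refutation is a sequence of its clauses, each a premise of the next. As in \cite{U}, a refutation is \emph{regular} if there is no path along which a variable disappears and later reappears. Regularity is often defined instead by forbidding two resolutions on the same variable along a path. Our results hold for that definition too. The refutations we construct satisfy both conditions, and the second condition implies the first once clauses with no path to $\Lambda$ are deleted: a variable that reappears has to be resolved on again before $\Lambda$ is reached.

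The lower bounds use regularity only through the following observation.

\begin{lem}\label{regular}
Let $D$ be a premise of $C$ in a regular refutation, and let $y$ be a variable that occurs in $C$ but not in $D$. Then every total assignment that falsifies $D$ falsifies an initial clause in which $y$ does not occur.
\end{lem}

\begin{proof}
Starting at $D$, pass repeatedly to a falsified premise until an initial clause is reached. If $y$ occurred in this clause, it would disappear and reappear on the path from there through $D$ to $C$.
\end{proof}

\section{Earlier results on size and width}

Let $\Sigma$ be a contradictory set of clauses of width at most $w_0$ in $N$ variables. If all of its refutations have width at least $w \geq w_0$, then by \cite{BW} they all have size
\begin{equation}\label{bw}
\exp\bigl(\Omega\bigl((w-w_0)^2/N\bigr)\bigr).
\end{equation}
The main theorem of \cite{U} rules out the same statement for regular refutations. It provides, for infinitely many $n$, a contradictory set of $n^{O(\log^4 n)}$ clauses of width $O(\log^5 n)$ in $n-1$ variables that has a regular tree refutation of size $n^{O(\log^4 n)}$, while each of its regular refutations has width $\Omega(n/\log n)$.

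We keep the central idea of that proof, which goes back to Alekhnovich, Johannsen, Pitassi and Urquhart \cite{AJPU}. Redundant literals are added to the initial clauses so that, when a refutation forgets a variable, some assignment falsifies only clauses containing that variable. Related later work derives lower bounds on the size of regular refutations from lower bounds on depth. This was done by Vinyals, Elffers, Johannsen and Nordstr\"om \cite{VEJN} for resolution, and by Alekseev and Itsykson \cite{AI} for resolution over parities.

Our formulas encode the iteration principle of Buss and Kraj\'{\i}\v{c}ek \cite{BK}; see also Morioka \cite{M}. Prolonging a path to the next untouched point, as we do below, is the standard adversary strategy for this principle. The passage from decision trees to tree refutations is also standard \cite{LNNW}, and we include its proof. What we add is the observation that the iteration principle can choose its own padding. The end of the path may be pointed at any forgotten variable, so there is no need to distribute the redundant literals at random in advance.

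\section{Iteration formulas}

\subsection{The construction}

Let $k \geq 1$ and $m = 2^k$, and call the numbers $0, \dots, m-1$ \emph{nodes}. Give each node $i$ its own block $X_i$ of $k$ variables, read as the binary notation for a node $f(i)$. Total assignments are thus identified with functions $f$ from nodes to nodes. Write $[f(i) \neq j]$ for the clause in the variables $X_i$ that is false exactly when $f(i) = j$. A clause \emph{mentions} $i$ if it contains a variable of $X_i$.

\begin{defi}
The set $\Iter_m$ consists of the clauses
\begin{enumerate}[(I)]
\item $[f(0) \neq 0]$;
\item $[f(i) \neq j] \vee [f(j) \neq j]$, for all nodes $i < j$;
\item $[f(i) \neq j] \vee [f(j) \neq c]$, for all nodes $i > j$ and all nodes $c$.
\end{enumerate}
\end{defi}

There are $mk$ variables and $1 + \binom{m}{2}(m+1) \leq m^3$ clauses, of width at most $2k$. For given $i > j$, the clauses (III) together say only that $f(i) \neq j$. Their second halves are the padding, which ensures that an error in the value $f(i)=j$ always involves the whole block $X_j$.

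\subsection{Critical assignments}

Let $A$ be a set of nodes containing $0$, and let $v = \max A$. Define the partial assignment $f_A$ by sending each element of $A \setminus \{v\}$ to the next larger element of $A$, and each node outside $A$ to itself. Only the block $X_v$ is left unassigned. For $j \neq v$, let $f_{A,j}$ be the total assignment that extends $f_A$ by sending $v$ to $j$.

\begin{lem}\label{critical}
The assignment $f_{A,j}$ falsifies exactly one clause of $\Iter_m$. The set of variables in that clause is $X_v \cup X_j$.
\end{lem}

\begin{proof}
The nodes moved by $f = f_{A,j}$ are exactly those in $A$. Hence (I) is true, and a clause (II) or (III) can be false only if its index $i$ is in $A$. Each $i \in A \setminus \{v\}$ is sent to a larger node that is also moved, and so gives no false clause. This leaves $i = v$. If $j > v$, then $j \notin A$, and the false clause is $[f(v) \neq j] \vee [f(j) \neq j]$. If $j < v$, it is the clause (III) with $c = f(j)$.
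\end{proof}

\begin{exa}
Take $m = 8$ and $A = \{0,2,3\}$, so that $f_A$ traces the path $0 \mapsto 2 \mapsto 3$. The clause falsified by $f_{A,6}$ is $[f(3) \neq 6] \vee [f(6) \neq 6]$, and the clause falsified by $f_{A,2}$ is $[f(3) \neq 2] \vee [f(2) \neq 3]$.
\end{exa}

\section{Small regular size and large regular width}

\begin{lem}\label{upper}
$\Iter_m$ has a regular tree refutation of size less than $2|\Iter_m|$.
\end{lem}

\begin{proof}
Consider the decision tree that reads the blocks $X_{m-1}, X_{m-2}, \dots, X_0$ in turn, one variable at a time, until it finds a node $i$ with $f(i) = j \neq i$. If $j > i$, then $f(j) = j$ has already been seen, and a clause (II) is falsified. If $j < i$, the tree also reads $X_j$, and a clause (III) is falsified. If no such $i$ is found, (I) is falsified. Label each leaf with the clause just described. No branch reads a variable twice, and each clause labels exactly one leaf, so the tree has $2|\Iter_m| - 1$ vertices.

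Working from the leaves to the root, label each vertex with a clause falsified by the answers that lead to it. At a vertex that reads $x$, resolve the labels of the two children on $x$ if both contain this variable. Otherwise keep a label that does not, together with its derivation, and discard the other. The root receives $\Lambda$, so we obtain a tree refutation of the required size. A variable resolved on at a vertex is unassigned there and at all vertices nearer the root, and hence occurs in none of their labels. The refutation is therefore regular.
\end{proof}

\begin{lem}\label{lower}
Every regular refutation of $\Iter_m$ has width at least $m-1$.
\end{lem}

\begin{proof}
Call a clause \emph{good} if it is falsified by some $f_A$ for which $\max A$ is the least node that the clause does not mention. The empty clause is good, with $A = \{0\}$. Let $C$ be the first good clause in the refutation, with witness $A$, and put $v = \max A$. We show that $C$ mentions every node other than $v$. Suppose not, and let $u$ be the least node above $v$ that $C$ does not mention.

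The clause $C$ is not initial. Indeed, $f_{A,u}$ falsifies it, and by Lemma \ref{critical} the only initial clause falsified by $f_{A,u}$ mentions $v$. So $C$ is obtained by resolving on some variable $x$. Put
\[
B = \begin{cases} A & \text{if } x \notin X_v, \\ A \cup \{u\} & \text{if } x \in X_v. \end{cases}
\]
In both cases, $\max B$ is the least node whose block contains neither $x$ nor a variable of $C$. In particular, $f_B$ gives a value to $x$. It also falsifies $C$, because it agrees with $f_A$ outside $X_v \cup X_u$. Hence $f_B$ falsifies a premise $D$ of $C$.

The variables of $D$ are $x$ and some of the variables of $C$. If they included all the variables of $C$, then $D$ would be good, with witness $B$, although it comes before $C$. So some variable $y$ of $C$ is missing from $D$. Let $X_j$ be the block containing $y$; then $j \neq \max B$. The assignment $f_{B,j}$ falsifies $D$, and by Lemma \ref{critical} the only initial clause that it falsifies contains $y$. This contradicts Lemma \ref{regular}.
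\end{proof}

\begin{thm}\label{main}
For every $k \geq 1$, with $n = k2^k + 1$, there is a contradictory set of clauses $\Sigma_k$ such that:
\begin{enumerate}[\upshape(1)]
\item $\Sigma_k$ has $n-1$ variables and at most $n^3$ clauses, each of width at most $2 \log n$;
\item $\Sigma_k$ has a regular tree refutation of size less than $2|\Sigma_k| \leq 2n^3$;
\item every regular refutation of $\Sigma_k$ contains a clause of width at least $(n-1)/\log n - 1$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Sigma_k = \Iter_m$ with $m = 2^k$, and apply Lemmas \ref{upper} and \ref{lower}. The bounds follow from $m \leq n$, $k \leq \log n$ and $m = (n-1)/k$.
\end{proof}

Theorem \ref{main} implies the main theorem of \cite{U}. The lower bound is again $\Omega(n/\log n)$, while the two sizes drop from $n^{O(\log^4 n)}$ to $O(n^3)$, and the initial width drops from $O(\log^5 n)$ to $O(\log n)$. As in \cite{U}, the small refutation is linear in the number of clauses, whereas a regular version of \eqref{bw} would demand size $\exp(\Omega(n/\log^2 n))$.

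\section{Linear regular width}

Lemma \ref{lower} loses a logarithmic factor because it finds only one variable in each block. We recover this factor by encoding the values of $f$ so that any value can still be written after a quarter of its block has been set to zero. The device is a simple case of coding for a memory with stuck cells \cite{KT}.

\begin{thm}
For every $k \geq 1$, with $m = 2^k$, there is a set of at most $m^9$ clauses of width at most $8k$, in $N = 4km$ variables, that has a regular tree refutation of size less than $2m^9$, and whose regular refutations all have width at least $k(m-1) \geq N/8$.
\end{thm}

\begin{proof}
Divide a non-zero string $a \in \{0,1\}^{4k}$ into $2k$ pairs. If exactly $k$ pairs are non-zero, let $h(a)$ be the node whose binary digits are the first entries of these pairs; otherwise let $h(a) = 0$. We call $a$ a \emph{code} for $h(a)$. Given at most $k$ positions, every node has a code that vanishes on them: choose $k$ pairs that avoid the positions, and write the digits there as $01$ and $10$.

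Give each node $i$ a block $Y_i$ of $4k$ variables, and let $[Y_i \neq a]$ be the clause in these variables that excludes the string $a$. The initial clauses are $[Y_0 \neq \mathbf{0}]$ and, for all nodes $i,j$ and each code $a$ for $j$,
\[
\begin{array}{ll}
{[Y_i \neq a] \vee [Y_j \neq \mathbf{0}]} & \text{if } i < j, \\
{[Y_i \neq a]} & \text{if } i = j, \\
{[Y_i \neq a] \vee [Y_j \neq b]} \text{ for all } b \in \{0,1\}^{4k} & \text{if } i > j.
\end{array}
\]
There are at most $1 + m(m^4-1)m^4 \leq m^9$ of them. For the upper bound, read the blocks from the top down until one, $Y_i$, holds a code for some $j$, and then read $Y_j$ if $j < i$. This decision tree has at most $m^9$ leaves, each falsifying an initial clause, and it converts to a refutation as in Lemma \ref{upper}.

For a set of nodes $A$ containing $0$, with $v = \max A$, an \emph{$A$-assignment} puts a code for the next element of $A$ in $Y_i$ for each $i \in A \setminus \{v\}$, and $\mathbf{0}$ in every other block. Suppose that we overwrite $Y_v$ with a code for any node $j$. The non-zero blocks are then those indexed by $A$, and every element of $A$ except $v$ points to a larger element of $A$. Consequently:
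\begin{enumerate}
\item[$(*)$] the resulting assignment falsifies exactly one initial clause, and the set of variables in that clause is $Y_v \cup Y_j$.
\end{enumerate}

A node $i$ is \emph{light} in a clause, or in a set of variables, if fewer than $k$ variables of $Y_i$ occur there. Now call a clause \emph{good} if it is falsified by an $A$-assignment for which $\max A$ is its least light node. The empty clause is good. Let $C$ be the first good clause of a regular refutation, with witnesses $A$ and $\alpha$, and put $v = \max A$. It suffices to show that $v$ is the only light node in $C$. Suppose that $u$ is the next one.

Overwriting $Y_v$ with a code that vanishes on the variables of $C$ leaves $C$ false. Since $C$ does not contain all of $Y_v$, it is not initial, by $(*)$. Let $x$ be the variable resolved on to obtain $C$, and let $S$ consist of $x$ and the variables of $C$. If $v$ is light in $S$, put $B = A$ and $\beta = \alpha$. Otherwise $x \in Y_v$ and $|S \cap Y_v| = k$. In that case put $B = A \cup \{u\}$, and obtain $\beta$ from $\alpha$ by overwriting $Y_v$ with a code for $u$ that vanishes on $S \cap Y_v$. In both cases $\beta$ is a $B$-assignment falsifying $C$, and $t = \max B$ is the least light node in $S$.

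Let $D$ be a premise of $C$ falsified by $\beta$. Its variables lie in $S$ and include $x$. They cannot exhaust $S$, since $D$ is not good, so $D$ lacks a variable $y$ of $C$, say $y \in Y_j$. In $\beta$, overwrite $Y_t$ with a code for $j$ that vanishes on $S \cap Y_t$. The result still falsifies $D$, and by $(*)$ the only initial clause that it falsifies contains $y$. This contradicts Lemma \ref{regular}.
\end{proof}

No clause of a refutation involves more than $N$ variables, so this lower bound is optimal up to a constant factor.

\end{document}
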